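# Cascade and Triangular Source Coding without Degraded Side Information: Uncomputability and Exact Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chia, Permuter and Weissman solved the Cascade and Triangular rate-distortion problems with side information $Y$ at the first two nodes and $Z$ at the last node, assuming the Markov chain $X-Y-Z$. They left the general case open, even for Gaussian sources. We show that the general case has no computable solution: approximating the region is as hard as the halting problem, already when $Y$ is constant. In particular, there is no single-letter characterization with computable cardinality bounds. We then remove the Markov chain in two cases. For an arbitrary finite source, we give a single-letter region when the middle node reconstructs a function of the source losslessly, or nothing at all. In the Quadratic Gaussian case, we give the region for every nonsingular covariance matrix and all distortions.

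## I. Introduction

In cascade source coding, introduced by Yamamoto [1], Node 0 describes a source to Node 1, which in turn describes it to Node 2. Vasudevan, Tian and Diggavi [2] added side information at the two decoders and gave inner and outer bounds. Permuter and Weissman [3] solved the case in which Nodes 0 and 1 share side information $Y$. They also treated the Triangular setting, which has a direct link from Node 0 to Node 2.

The closest work to ours is by Chia, Permuter and Weissman [4]. They gave Node 2 side information $Z$ and showed that, if $X-Y-Z$, it is optimal for Node 1 to decode and re-bin. Results for other orderings of the side information, in this problem and its relatives, restrict the source or the reconstructions [5]–[8]. Even for constant $Y$, which is the side-information scalable problem of Tian and Diggavi [5] with an uninformed second decoder, the region was unknown.

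We prove three results.

1. Without the Markov chain, the region is not computable (Theorem 1).
2. If Node 1 has a lossless demand or no demand, the region is single-letter for every $p(x,y,z)$ (Theorem 2).
3. For jointly Gaussian $(X,Y,Z)$ with squared error, the region is given by a minimization over one real variable (Theorem 3).

Particular single-letter bounds are known to fail elsewhere, most recently Marton's inner bound [9]. Theorem 1 excludes all computable formulas at once. Li [10] proved that network coding is undecidable, but there the network is part of the input and the question is exact solvability. Here the network is a fixed line of three nodes, the source is memoryless, and even approximation is impossible. The undecidable problem we reduce from is due to Bowen, Chapman, Lubotzky and Vidick [11], [12].

Section II defines the problem. Section III treats finite alphabets and Section IV the Gaussian case. Section V concludes. Two lemmas are proved in the appendices.

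## II. Problem Definition

The triples $(X_i,Y_i,Z_i)$ are i.i.d. with an arbitrary joint law. A code of blocklength $n$ operates as follows.

- Node 0 maps $(X^n,Y^n)$ to messages $M_1$ and $M_3$.
- Node 1 maps $(M_1,Y^n)$ to a message $M_2$ and a reconstruction $\hat X_1^n$.
- Node 2 maps $(M_2,M_3,Z^n)$ to a reconstruction $\hat X_2^n$.

A tuple of rates and distortions is *achievable* if, for every $\epsilon>0$ and all large $n$, some code has $M_j$ of rate at most $R_j+\epsilon$ and $\frac1n\sum_i\mathsf E\,d_j(X_i,\hat X_{j,i})\le D_j+\epsilon$. This is the Triangular setting. The Cascade setting has no $M_3$. Logarithms are to base 2, except that Section IV and the appendices use nats.

## III. Main Results

### A. The General Cascade Problem

**Theorem 1 (Uncomputability).** There is an algorithm that maps each Turing machine to a finite Cascade instance with constant $Y$, a tuple $(R_1,R_2,D_1,D_2)$ and a number $\epsilon>0$, all with rational data, such that:

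1. if the machine halts, the tuple is achievable;
2. if it does not halt, $(R_1+\epsilon,R_2+\epsilon,D_1+\epsilon,D_2+\epsilon)$ is not achievable.

**Corollary 1.** No algorithm approximates the Cascade region to a prescribed accuracy. The region also has no description by finitely many auxiliary random variables with computably bounded alphabets, subject to Markov chains and to non-strict inequalities among rates, mutual informations and expected distortions.

*Proof.* The first claim is immediate. In a description of the second kind, the auxiliary distributions range over a compact set. A tuple outside the region therefore violates the constraints by a uniform margin, and a finite grid search certifies this. One could then enumerate the machines that do not halt, which is impossible. ∎

The same holds for the Triangular and Two Way settings of [4], which contain the Cascade setting.

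The proof builds a source for which every good code must pair up components of different source letters. The pairs form a graph on the block, and the distortion at Node 1 tests that graph.

#### Subgroup tests

A *subgroup test* consists of a finite set $\mathcal G$ of free generators, the set $\mathcal W$ of reduced words of length at most some $r\ge1$, and a map $\pi$ from subsets of $\mathcal W$ to rationals in $[0,1]$. Assigning a permutation of a finite set $\Omega$ to each generator defines an action $i\mapsto iw$. Its *value* is
$$\frac1{|\Omega|}\sum_{i\in\Omega}\pi(\{w\in\mathcal W: iw=i\}).$$
We use the following result, which is the second main theorem of [11] combined with [12, Theorem 1.1].

**Fact.** An algorithm maps each Turing machine to a subgroup test and a rational $\gamma>0$. If the machine halts, some finite action has value 1. Otherwise every finite action has value at most $1-\gamma$.

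#### The instance

Put $m=2|\mathcal G|$, $b=|\mathcal W|$ and $\kappa=12bm\lceil1/\gamma\rceil$. A *view* is a map $\phi:\mathcal W\to[1:\kappa]$. A *label* is a triple $(c,\phi,\phi')$, with $c\in\mathcal G$, such that $\phi(cw)=\phi'(w)$ whenever $w,cw\in\mathcal W$. Number the labels $0,\dots,s-1$ and put $\varrho=2\kappa s^2$.

For a large integer $L$, chosen later, define
$$L_x=L\varrho^x,\qquad \lambda=\Big(\sum_{x=0}^{s-1}L_x\Big)^{-1},\qquad \mathcal O=\{(x,\alpha,\beta):0\le x<s,\ \alpha,\beta\in\mathbb Z_{L_x}\}.$$
The elements of $\mathcal O$ are called *options*, and $x$ is the label of $(x,\alpha,\beta)$. Let $\log q=2|\mathcal O|/\lambda^2$, and fix distinct $\theta_{x\alpha\beta}\in\mathbb F_q$.

*Source.* A letter of $X$ has a *colour* $\xi\in[1:\kappa]$ and $m$ *ports*, indexed by $c\in\mathcal G\cup\mathcal G^{-1}$. Port $u$ holds a vector $T_u\in\mathbb F_q^2$ and a *key* $K_u\in\mathbb Z_{L_{s-1}}$. All these variables are independent and uniform.

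The *symbol* of option $(x,\alpha,\beta)$ at port $u$ is
$$T_u^{(1)}+\theta_{x\alpha\beta}T_u^{(2)}\ \text{ if }c\in\mathcal G,\qquad T_u^{(1)}+\theta_{x\beta\alpha}T_u^{(2)}\ \text{ if }c\in\mathcal G^{-1}.$$
The symbols of any two distinct options determine $T_u$. The option is *available* if $\alpha\equiv K_u \pmod{L_x}$. Exactly $1/\lambda$ options are available at each port.

*Side information.* $Y$ is constant. At each port, $Z$ contains a random option $O_u$ and its symbol. The $O_u$ are i.i.d., independent of $X$, with $\mathsf P(O_u=(x,\alpha,\beta))=\lambda/L_x$.

*Distortions.* Node 2 reconstructs the tuple of vectors $T_u$ of the letter, under Hamming distortion. Node 1 outputs an option and a field element at every port. Its output is *valid* if both of the following hold.

- Every option is available, and every field element is the corresponding symbol.
- There is a view $\phi$ with $\phi(1)=\xi$ such that, for each $c\in\mathcal G$, the label at port $c$ has the form $(c,\phi,\cdot)$ and the label at port $c^{-1}$ has the form $(c,\cdot,\phi)$.

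A valid output has distortion $1-\pi(\{w:\phi(w)=\phi(1)\})$. An invalid output has distortion $\lambda^{-2}$.

*The tuple.* Set
$$R_1=(\tfrac32+s\lambda^2)\,m\log q,\qquad R_2=m\log q,\qquad D_1=b/\kappa,\qquad D_2=0 .$$

#### Proof of Achievability

Take an action of value 1 on $\Omega$, and split the source into groups of letters indexed by $\Omega$. For $c\in\mathcal G$, pair the port $u=(i,c)$ with the port $v=(ic,c^{-1})$. Let $\Lambda$ be the list of differences $T_u-T_v$ over all pairs.

Define $\phi_i(w)=\xi_{iw}$, and give this pair the label $x=(c,\phi_i,\phi_{ic})$. Choose option $(x,K_u,K_v)$ at $u$ and $(x,K_v,K_u)$ at $v$, with the keys reduced modulo $L_x$. These options use the same linear form. Given $\Lambda$, one symbol per pair therefore determines both symbols.

The two linear forms that $Z$ reveals on a pair coincide with probability $\sum_xL_x^2(\lambda/L_x)^2=s\lambda^2$. Hence $H(T|\Lambda,Z)=\frac12s\lambda^2\log q$ per port.

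Node 0 sends $\Lambda$, one symbol per pair, the options, and a Slepian–Wolf bin index of $T$ at rate $H(T|\Lambda,Z)$. The rate per port is
$$\log q+\tfrac12\log q+\log|\mathcal O|+\tfrac12s\lambda^2\log q\le R_1/m .$$
Node 1 bins $\Lambda$ at rate $H(\Lambda|Z)$ and passes on both bin indices. This takes $H(T|Z)=\log q$ per port and lets Node 2 recover $T$.

The output of Node 1 is always valid. The set $\{w:\phi_i(w)=\phi_i(1)\}$ equals $\{w:iw=i\}$ except with probability at most $b/\kappa$. So the distortion is at most $D_1$. ∎

#### Proof of Converse

Suppose a code of blocklength $n$ meets the four constraints up to $2\epsilon$. We construct an action of value greater than $1-\gamma$.

Let $P$ be the set of the $N=mn$ ports of the block, and put
$$\eta=\lambda^2N,\qquad \delta=1/\ln L .$$
Constants in $O(\cdot)$ are computable from $s$ and $\varrho$, and do not depend on $L$ or $n$. We choose $L$ first and $\epsilon$ afterwards. The symbol $\epsilon'$ denotes computable quantities that tend to zero with $\epsilon$.

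Write $M=M_2$, and let $\mathbf K$ collect all keys and colours. A *selection* is a subset of $P\times\mathcal O$ with one option per port; $O=(O_u)_{u\in P}$ is an example. For $U\subseteq P\times\mathcal O$, let $T_U$ be the list of its symbols.

*Step 1: consequences of the rates.* Given $T$, the sequence $Z^n$ is independent of $(\mathbf K,M)$. By Fano's inequality,
$$H(M|Z^n)=I(T;M|Z^n)+I(\mathbf K;M|T)\ge N\log q-\epsilon'N+I(\mathbf K;T,M).$$
The bound on $R_2$ now gives $I(\mathbf K;T,M)\le\epsilon'N$. Also,
$$I(M;Z^n)=N\log q-H(T_O|M,O),\qquad H(M)+H(\hat X_1^n|M)\le H(M_1).$$
Hence the bound on $R_1$ gives
$$H(\hat X_1^n|M)-H(T_O|M,O)\le(-\tfrac12+s\lambda^2+\epsilon')N\log q. \tag{1}$$

*Step 2: a set function.* For each realization of $(T,M)$, define $h(U)=-\log_q p(T_U|M)$. Let $\Delta\ge0$ be the least number for which (H2) and (H3) below hold for all $U,U'$.

- **(H1)** $h(\emptyset)=0$ and $h$ is nondecreasing. Adding options at a port where $U$ already has two does not change $h(U)$.
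- **(H2)** $h(U\cup U')+h(U\cap U')\le h(U)+h(U')+\Delta$.
- **(H3)** $h(U)\le|U|+\Delta$.

Property (H1) is clear. For fixed $U,U'$, summing over the values of the symbols gives
$$\mathsf E\frac{p(T_U|M)\,p(T_{U'}|M)}{p(T_{U\cup U'}|M)\,p(T_{U\cap U'}|M)}\le1,\qquad \mathsf E\,q^{h(U)-|U|}\le1 .$$
Summing over all $U,U'$ gives $\mathsf E q^\Delta\le2^{2N|\mathcal O|+2}$. By Jensen's inequality, $\mathsf E\Delta\le2\eta$.

*Step 3: making the keys independent.* Apply Marton's coupling inequality [13] conditionally on $(T,M)$. It gives a copy $\mathbf K'$ of $\mathbf K$ that is independent of $(T,M)$ and differs from $\mathbf K$ in at most $\epsilon'n$ letters on average.

Define a selection $J$ as follows. Keep the options of Node 1 at each letter where its output is valid and $\mathbf K'$ agrees with $\mathbf K$. At every other letter, choose options that are valid for $\mathbf K'$; the constant view provides such options. Let $\phi_i$ be the resulting views, and set
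$$\mathrm{rej}=\frac1n\sum_i\big[1-\pi(\{w:\phi_i(w)=\phi_i(1)\})\big].$$
For small $\epsilon$ we have $\mathsf E\,\mathrm{rej}\le2b/\kappa$, and the expected fraction of altered letters is at most $2\lambda^2$.

Let $J^\circ$ be the options of Node 1 at its valid letters. The pair $(J^\circ,T_{J^\circ})$ is determined by $\hat X_1^n$ and $n$ further bits. Moreover, $h(J^\circ)\le-\log_q p(J^\circ,T_{J^\circ}|M)$. Therefore
$$\mathsf Eh(J)\le H(\hat X_1^n|M)/\log q+O(\eta).$$
Since $O$ is independent of $(T,M)$, we have $\mathsf Eh(O)=H(T_O|M,O)/\log q$. So (1) gives
$$\mathsf E[h(J)-h(O)]\le-N/2+O(\eta).$$

From now on, keys and colours are those of $\mathbf K'$. Let $h_J$ and $h_O$ be the conditional means of $h(J)$ and $h(O)$ given $(T,M)$.

The option $J_u$ determines the residue $\bar K_u=K_u\bmod L$, and these residues are i.i.d. uniform. Shifting all residues by 1 therefore couples $J$ with a copy $J^+$ that differs from it at every port. By (H1)–(H3),
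$$h_O\le2h_J+\Delta,\qquad h_O\le N+\Delta .$$
Thus $h_J-h_O+N/2+\Delta$ is nonnegative, and its mean is $O(\eta)$.

Apply Markov's inequality to this variable, to $\Delta$, and to the conditional mean of $\mathrm{rej}$. We obtain a realization of $(T,M)$ for which $\mathsf E\,\mathrm{rej}\le8b/\kappa$ and
$$\Delta=O(\eta),\qquad \mathsf Eh(O)\ge N-O(\eta),\qquad \mathsf Eh(J)\le N/2+O(\eta). \tag{2}$$
We fix this realization. The keys and colours are still independent and uniform.

*Step 4: the graph.* The following lemma is proved in Appendix A.

**Lemma 1 (Matching).** Let the keys be i.i.d. uniform, and let $J$ be a random selection of available options. Suppose that (H1)–(H3) and (2) hold and that $L$ is large. Then there is a nonrandom partial matching of $P$ with the following property. The expected number of ports that are unmatched, or whose label under $J$ differs from their partner's, is at most $(s^2/\varrho+O(\sqrt\delta))N$.

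Choose $L$ so that this bound is at most $N/\kappa$. Call a pair *proper* if it joins ports $(i,c)$ and $(j,c^{-1})$. An improper pair can have equal labels only if it joins $(i,c)$ and $(j,c)$ with $i\ne j$ and $\xi_i=\xi_j$. This colour coincidence has probability $1/\kappa$. Call a port *good* if it lies in a proper pair with equal labels. On average at most $2N/\kappa$ ports are not good.

For each $c\in\mathcal G$, the proper pairs define a partial injection $i\mapsto j$ of $[1:n]$. Extend it to a permutation. The resulting action does not depend on the colours.

Suppose that all ports of all letters $iw$, $w\in\mathcal W$, are good. The definition of a label then gives $\phi_i(w)=\xi_{iw}$ for all $w\in\mathcal W$, by induction on the length of $w$. This hypothesis fails for an expected fraction of at most $2bm/\kappa$ of the letters. Finally, $\{w:\xi_{iw}=\xi_i\}=\{w:iw=i\}$ except with probability at most $b/\kappa$. The action therefore has value at least
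$$1-\frac{8b+2bm+b}{\kappa}>1-\gamma .$$
By the Fact, the machine halts. All choices of $L$, $q$ and $\epsilon$ above are effective. ∎

*Remark.* The converse uses the rates only to bound $H(M)$ and $H(M,\hat X_1^n)$. In the achievable scheme $H(M_2)\ge nR_2-o(n)$, so $M_1$ can be described given $M_2$ at rate $R_1-R_2$. Theorem 1 therefore also holds for side-information scalable coding [5].

### B. A Lossless Demand at Node 1

The instances above rely on Node 1 having a choice of reconstruction. Without such a choice, the Markov chain can be dropped. Write $S=(X,Y)$.

**Theorem 2.** For any $p(x,y,z)$, a Triangular tuple is achievable if
$$\begin{aligned}
R_1&\ge I(X;U,\hat X_1|Y)+I(S;V|U,Z),\\
R_2&\ge I(S;U,V|Z),\\
R_3&\ge I(S;W|U,V,Z)
\end{aligned}$$
for some $(U,V,W,\hat X_1)-S-Z$ and some $\hat X_2=g_2(U,V,W,Z)$ with $\mathsf Ed_j(X,\hat X_j)\le D_j$ for $j=1,2$.

Suppose that $D_1=0$ and $d_1(x,\hat x)=\mathbf 1\{\hat x\ne\psi(x)\}$ for a function $\psi$, which may be constant. Then no other tuple is achievable, and it suffices to take
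$$|\mathcal U|\le|\mathcal S|+3,\qquad |\mathcal V|\le|\mathcal U||\mathcal S|+2,\qquad |\mathcal W|\le|\mathcal U||\mathcal V||\mathcal S|+1 .$$

With $V$ constant, these are the rate expressions of [4, Theorems 1 and 2].

*Proof of Achievability.* Handle $U^n$ and $\hat X_1^n$ as in [4]. They take rate $I(X;U,\hat X_1|Y)$ on the first link, and Node 1 re-bins $U^n$ at rate $I(S;U|Z)$. Superimpose $V^n$ on $U^n$ and bin it against $(U^n,Z^n)$ at rate $I(S;V|U,Z)$. Node 1 forwards this index without decoding it. Bin $W^n$ against $(U^n,V^n,Z^n)$ and send it on the direct link. The error analysis in [4, Appendix A] applies to each layer, since it needs only that the auxiliaries are independent of $Z$ given $S$. ∎

*Proof of Converse.* We use the Csiszár sum identity, in the manner of [7] and [8]. Put $\tilde Y=(Y,\psi(X))$ and
$$U_i=(M_2,\tilde Y^{i-1},Z_{i+1}^n),\qquad V_i=(M_2,S^{i-1},Z^{i-1},Z_{i+1}^n),\qquad W_i=(V_i,M_3).$$
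These are independent of $Z_i$ given $S_i$, and $\hat X_{2,i}$ is a function of $(W_i,Z_i)$. Because $\tilde Y$ is a function of $S$, the variable $U_i$ is a function of $V_i$. The chain rule gives
$$nR_2\ge H(M_2|Z^n)=\sum_iI(S_i;U_i,V_i|Z_i),$$
$$nR_3\ge H(M_3|M_2,Z^n)=\sum_iI(S_i;W_i|U_i,V_i,Z_i).$$
By Fano's inequality, $nR_1\ge nH(\psi(X)|Y)+H(M_2|\tilde Y^n)-o(n)$. The sum identity gives
$$\begin{aligned}
H(M_2|\tilde Y^n)&=H(M_2|Z^n)+I(M_2;Z^n)-I(M_2;\tilde Y^n)\\
&=\sum_i\big[I(S_i;U_i,V_i|Z_i)+I(U_i;Z_i)-I(U_i;\tilde Y_i)\big]\\
&=\sum_i\big[I(S_i;U_i|\tilde Y_i)+I(S_i;V_i|U_i,Z_i)\big].
\end{aligned}$$
Add a time-sharing variable to the auxiliaries and set $\hat X_1=\psi(X)$. Then $H(\psi(X)|Y)+I(S;U|\tilde Y)=I(X;U,\hat X_1|Y)$, which gives the bound on $R_1$.

The cardinality bounds follow from the support lemma, applied to $U$, $V$ and $W$ in turn. Each application preserves the law of $S$ and the earlier auxiliaries, the remaining rate terms, and the distortion. ∎

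## IV. Gaussian Quadratic Distortion Case

Let $(X,Y,Z)$ be jointly Gaussian with nonsingular covariance, and let both distortions be squared error. We may assume $0<D_1\le\sigma^2_{X|Y}$ and $D_2>0$. Let $\rho$ be the correlation coefficient of $X$ and $Y$ given $Z$. Define
$$D=D_2e^{2R_3},\qquad R_e=R_2-\tfrac12\ln\frac{\sigma^2_{X|Z}}{D}.$$
For $R_e\ge0$ and $x\ge0$, define
$$y=\sqrt{1-e^{-2R_e}},\qquad c=\frac{|\rho|e^{-R_e}}{\sigma_{X|Y,Z}},\qquad m(x)=\max\{c-xy,0\},$$
$$a(x)=\sigma_{X|Y}^{-2}+x^2,\qquad P(x)=\sigma_{X|Y,Z}^{-2}+x^2-m(x)^2 .$$

**Theorem 3 (Quadratic Gaussian Cascade and Triangular Source Coding).** Nonnegative rates $(R_1,R_2,R_3)$ are achievable if and only if $R_e\ge0$ and
$$R_1\ge\min_{x\ge0}\ \frac12\ln\left[\sigma^2_{X|Y}\,\max\Big\{a(x),\frac1{D_1}\Big\}\,\max\Big\{1,\frac1{DP(x)}\Big\}\right]. \tag{3}$$

We first fix coordinates. Let $A=\mathrm{Cov}(S)^{-1}$. Rescale $Z$ so that it equals $g^{\mathsf T}S$ plus independent unit-variance noise, and put $G=gg^{\mathsf T}$. Choose the scale and sign of $Y$ so that
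$$A+G=\begin{pmatrix}\sigma_{X|Y,Z}^{-2}&c\\c&1-y^2\end{pmatrix},\qquad\text{and set}\qquad B=A+\begin{pmatrix}x^2&m-c\\m-c&y^2\end{pmatrix}\succeq A .$$
A Gaussian $U$ with $\mathrm{Cov}(S|U)=B^{-1}$ satisfies
$$\sigma^2_{X|U,Y}=1/a(x),\qquad \sigma^2_{X|U,Z}=1/P(x),\qquad I(Y;U|X,Z)=R_e .$$
Both $a$ and $P$ are increasing. Let $x_1$ and $x_2$ be the least $x\ge0$ with $a(x)\ge1/D_1$ and with $P(x)\ge1/D$, respectively. The minimum in (3) is attained in $[0,x_2]$.

*Proof of Achievability.* We use the inner bound of Theorem 2, which extends to Gaussian variables by the usual quantization argument.

Suppose $x_2>0$, and take $U$ as above at a minimizer $x\le x_2$. Let $V$ and $W$ be noisy versions of $X$ that reduce its conditional variance at Node 2 to $D$ and then to $D_2$. Obtain $\hat X_1$ from $(U,Y)$, using one more noisy version of $X$ if $a(x)<1/D_1$. The three rates are then the right side of (3), $R_2$ and $R_3$.

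If $x_2=0$, take $x=0$ and $V$ constant. Scale down $B-A$ until $\sigma^2_{X|U,Z}=\min\{D,\sigma^2_{X|Z}\}$, and choose $W$ and $\hat X_1$ as before. ∎

*Proof of Converse.* By continuity, we may absorb $\epsilon$ into the parameters and assume that a code meets them exactly. For an observation $O$, write $\varphi(O)=H(M_2|O^n)/n$.

Following an idea of Ozarow [14], introduce $\tilde X=\sqrt t\,X+\mathcal N(0,1)$ with $t\ge0$. Put
$$\varphi_1=\varphi(Y,\tilde X),\qquad \varphi_2=\varphi(Z),\qquad \varphi_3=\varphi(X,Z).$$
We have $nR_1\ge I(M_1;\tilde X^n|Y^n)+H(M_2|\tilde X^n,Y^n)$. The Gaussian maximum entropy bound therefore gives
$$R_1\ge\varphi_1+\frac12\ln\frac{a(0)+t}{a(0)(1+tD_1)}. \tag{4}$$
Similarly, $I(X^n;M_2,M_3|Z^n)\ge\frac n2\ln(\sigma^2_{X|Z}/D_2)$. Together with $\varphi_2\le R_2$, this gives
$$\varphi_2-\varphi_3\ge\tfrac12\ln(\sigma^2_{X|Z}/D),\qquad 0\le\varphi_3\le R_e . \tag{5}$$
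Thus $R_e\ge0$. Increasing $R_2$ slightly, we may assume $y>0$.

Fix $x$. Let $\delta_k$ be $\varphi_k$ minus the corresponding quantity $I(S;U|O)$ for the Gaussian $U$. Then (5) gives
$$\delta_1=\varphi_1-\frac12\ln\frac{a(x)+t}{a(0)+t},\qquad \delta_2-\delta_3\ge\frac12\ln\frac1{DP(x)},\qquad \delta_3\le0 .$$
The matrices $\mathrm{Cov}(S|U,O)$ for the three observations are
$$K_1=\frac{e_1e_1^{\mathsf T}}{a(x)+t},\qquad K_2=\frac{ww^{\mathsf T}}{P(x)}+K_3,\qquad K_3=e_2e_2^{\mathsf T},$$
where $w=(1,-m)^{\mathsf T}$ and $e_1,e_2$ are the coordinate vectors. The next lemma is proved in Appendix B.

**Lemma 2.** Let $0\le\alpha\le1$ and $\beta\ge0$. Suppose that $\Lambda=K_1-\alpha(K_2-K_3)+\beta K_3$ satisfies $\Lambda\succeq0$ and $(B-A)\Lambda=0$. Then $\delta_1-\alpha(\delta_2-\delta_3)+\beta\delta_3\ge0$.

Put $\theta=x/(x+my)$ if $m>0$, and $\theta=1$ if $m=0$. Choose
$$\alpha=\frac{\theta P}{a+t},\qquad \beta=\frac{\alpha m(x+my)}{Py}.$$
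If $m=0$, then $\Lambda=0$. If $m>0$, then $B-A=uu^{\mathsf T}$ with $u=(x,-y)^{\mathsf T}$, and direct multiplication gives $\Lambda u=0$. The diagonal entries of $\Lambda$ are $(1-\theta)/(a+t)$ and $\alpha mx/(Py)$. Both are nonnegative, so $\Lambda\succeq0$. Whenever $\alpha\le1$, Lemma 2 and (4) give
$$R_1\ge\frac12\ln\frac{a(x)+t}{a(0)(1+tD_1)}+\frac\alpha2\ln\frac1{DP(x)}. \tag{6}$$

If $x_2\le x_1$, then (3) is the cut-set bound $R_1\ge\frac12\ln(\sigma^2_{X|Y}/D_1)$. Otherwise, the minimum in (3) is attained at a minimizer $x$ of $a/P$ on $[x_1,x_2]$. Write $\zeta=\theta P/a$. Then
$$\frac{d}{dx}\ln\frac aP=\frac{2(x+my)}{P}(\zeta-1).$$
There are three cases.

- If $x_1<x<x_2$, then $\zeta=1$. Take $t=0$, so that $\alpha=1$.
- If $x=x_2$, then $\zeta\le1$ and $DP(x)=1$. Take $t=0$.
- If $x=x_1$, then $a(x)=1/D_1$ and $\zeta\ge1$. (When $x+my=0$, use $\zeta=P(0)/a(0)\ge1$.) Choose $t\ge0$ so that $\alpha=1$.

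In each case (6) is (3). ∎

## V. Conclusion

The Cascade problem is single-letter under $X-Y-Z$, but it is uncomputable under the opposite ordering $X-Z-Y$, which includes constant $Y$. Degradedness can nevertheless be dropped for a lossless demand at Node 1 and for all nonsingular Quadratic Gaussian sources. In both cases it is optimal for Node 1 to re-bin one layer and forward another without decoding it.

The alphabets in Theorem 1 grow with the machine, so the theorem does not exclude a formula for a fixed small alphabet. It also does not settle the single-message Heegard–Berger problem.

## Appendix A: Proof of Lemma 1

Write $a\lesssim b$ for $a\le b+O(\eta)$. Note that $1/L=O(\lambda)$ and $\lambda=O(\delta)$. For a set $B$ of ports and a selection $j$, let $j_B$ be the restriction of $j$ to $B$. Define
$$\Phi(B)=h(B\times\mathcal O),\qquad g(B)=\Phi(B)-|B|,\qquad \rho(B)=\mathsf Eh(J_B).$$
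By (H2) and (H3), adding $k$ elements to a set increases $h$ by at most $k+O(\eta)$. Since $J_u$ determines $\bar K_u$, it equals any given option with probability at most $1/L$.

### 1. Basic inequalities

For $U\subseteq O$ we have $h(O)\lesssim h(U)+N-|U|$. By (2),
$$\mathsf Eh(U)\gtrsim\mathsf E|U|\qquad\text{for every random }U\subseteq O. \tag{7}$$
Taking $U=O_B$ gives $g(B)\gtrsim0$. Then (H2) gives
$$g(B\cap B')\lesssim g(B)+g(B'),\qquad g(B\cup B')\lesssim g(B)+g(B'). \tag{8}$$

Let $J^+$ be a copy of $J$ that differs from it at every port. Then $h(J_B\cup J_B^+)=\Phi(B)$, so $\Phi(B)\lesssim2\rho(B)$. Two applications of (H2) give
$$h(J_B)+h(J_B^+)-\Phi(B)\lesssim h(J)+h(J^+)-\Phi(P).$$
The right side has mean at most $O(\eta)$. Hence
$$\Phi(B)=2\rho(B)+O(\eta). \tag{9}$$

### 2. The agreement set of two copies

Fix a selection $j$ and a set $C$ of ports. The set $j_C\cup J_C$ has two options at every port of $C$, except at $|C|/L$ ports or fewer on average. So $\Phi(C)\lesssim h(j_C)+\rho(C)+|C|/L$. By (9),
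$$\Phi(C)\lesssim2h(j_C)+2|C|/L. \tag{10}$$

Now let $C$ be the set of ports where two selections $j,j'$ agree. Put $U=j_C\cup(C^c\times\mathcal O)$, so that $h(U)=h(j\cup j')$. As before,
$$N\lesssim\Phi(P)\lesssim\mathsf Eh(U\cup J)+|C|/L .$$
By (H2), $\mathsf Eh(U\cup J)\lesssim h(U)+N/2-\rho(C^c)$. Also $\rho(C^c)\gtrsim(N-|C|)/2$, by (9) and $g\gtrsim0$. Therefore
$$h(j\cup j')\gtrsim N-|C|/2-|C|/L. \tag{11}$$

Let $(J,J')$ be any coupling of two copies of $J$, with agreement set $C$. By (H2), $h(J_C)\lesssim h(J)+h(J')-h(J\cup J')$. Taking means and using (2), (10) and (11), we obtain
$$\mathsf Eg(C)\lesssim4\,\mathsf E|C|/L. \tag{12}$$

### 3. Closures

Fix $A\subseteq P$. Let $J,J',J''$ be conditionally independent copies given $J_A$, as in the copy construction of Zhang and Yeung [15]. Let $C(A)\supseteq A$ be the set of ports where all three agree.

For $u\notin A$, let $p_u$ be the posterior probability, given $J_A$, of the true residue $\bar K_u$. Two copies agree at $u$ with probability at most $\mathsf Ep_u$. Three agree with probability at most $\mathsf Ep_u^2$.

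Put $\psi(z)=\ln z-1+1/z\ge0$. Since $(\ln z-1)/z$ decreases for $z\ge8$,
$$p^k\le(8/L)^k+\frac{\psi(Lp)}{\ln L-1}\qquad(0<p\le1,\ k=1,2).$$
Moreover, $\mathsf E\psi(Lp_u)\le I(\bar K_u;J_A)$, because $\mathsf E[1/p_u]\le L$. The residues are independent and $J_A$ determines those in $A$, so
$$\sum_{u\notin A}I(\bar K_u;J_A)\le H(J_A)-|A|\ln L\le|A|\ln(|\mathcal O|/L)=|A|(\ln L+O(1)).$$
Thus each two-copy agreement set has mean size $O(|A|+\lambda N)$. The set $C(A)$ is the intersection of two such sets. By (8) and (12),
$$\mathsf E|C(A)|\lesssim(2+O(\delta))|A|,\qquad \mathsf Eg(C(A))\lesssim O(\lambda|A|). \tag{13}$$

### 4. Closures of sparse random sets

From now on, $A$ contains each port independently with probability $t\in[\lambda/2,\lambda]$, independently of the keys and $J$.

We can realize $O$ by choosing a uniformly random available option at each port. The events $\{O_u=J_u\}$ then have probability $\lambda$, and they are independent of each other and of $J$. By thinning, we may couple $A$ and $O$ so that $J_A\subseteq O$.

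Fix $Q\subseteq P$. Applying (7) to $J_{A\setminus Q}\cup O_Q$ gives
$$\mathsf Eh(J_A\cup(Q\times\mathcal O))\gtrsim\mathsf E|A\setminus Q|+|Q| .$$
Apply (H2) to $J_{A\cup Q}$ and $Q\times\mathcal O$. This gives $\mathsf E\rho(A\cup Q)-\rho(Q)\gtrsim\mathsf E|A\setminus Q|-g(Q)$. By (9),
$$\mathsf E\Phi(A\cup Q)\gtrsim\Phi(Q)+2\mathsf E|A\setminus Q|-2g(Q).$$
For any random $C\supseteq A$, (8) gives $\Phi(A\cup Q)\lesssim|C\cup Q|+g(C)+g(Q)$. Combining the last two inequalities,
$$\mathsf E|C\setminus Q|\gtrsim2t(N-|Q|)-\mathsf Eg(C)-2g(Q). \tag{14}$$

For $A\subseteq P\setminus\{u\}$, define
$$f_u(A)=\mathsf P(u\in C(A))=\mathsf E\sum_{o\in\mathcal O}\mathsf P(J_u=o\,|J_A)^3 .$$
This function is nondecreasing in $A$, by Jensen's inequality. Let $\mu_u$ be its mean when each port other than $u$ is included with probability $t$.

Apply (14) with $Q=\emptyset$, taking for $C$ the intersection of two copies of $C(A)$ that are independent given $A$. Together with (8) and (13), this yields
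$$(1-O(\delta))tN\le\sum_u\mathsf Ef_u^2\le\sum_u\mu_u\le(1+O(\delta))tN. \tag{15}$$

Next fix $B\subseteq P$. Apply (14) with $C=C(A)$ and an independently drawn $Q=C(B)$. By (13),
$$\sum_{u\in B}\mu_u\le\mathsf E|C|-\mathsf E|C\setminus Q|\le c_1\lambda(|B|+\delta N) \tag{16}$$
for some $c_1=O(1)$. For $B=\{u:\mu_u>2c_1\lambda\}$, this gives $\sum_{u\in B}\mu_u=O(\lambda\delta N)$. Hence $\sum_u\mu_u^2=O(\lambda\delta N)$, and (15) gives
$$\sum_u\mathrm{Var}f_u\ge(1-O(\delta))tN. \tag{17}$$

### 5. Influential ports

This step is in the spirit of the Friedgut–Kalai–Naor theorem and uses standard Fourier analysis on the biased cube [16, Chapter 8]. For $v\ne u$, put
$$a_{uv}=\mathsf E[f_u(A\cup\{v\})-f_u(A\setminus\{v\})]\in[0,1].$$
Russo's formula says that $d\mu_u/dt=\sum_va_{uv}$. Apply (15) at $\lambda/2$ and at $\lambda$. By the mean value theorem, we can fix $t$ such that $\sum_{u,v}a_{uv}\le(1+O(\delta))N$.

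The degree-one Fourier weight of $f_u$ is $t(1-t)\sum_va_{uv}^2$. Its total weight, with each term multiplied by its degree, is at most $t(1-t)\sum_va_{uv}$, because the discrete derivatives of $f_u$ lie in $[0,1]$. Therefore
$$t(1-t)\sum_va_{uv}^2\le\mathrm{Var}f_u\le\frac{t(1-t)}2\sum_v(a_{uv}+a_{uv}^2). \tag{18}$$
By (17) and the choice of $t$,
$$\sum_{u,v}a_{uv}\ge(1-O(\delta))N,\qquad \sum_{u,v}a_{uv}(1-a_{uv})=O(\delta N).$$

Draw an arc $v\to u$ when $a_{uv}\ge1-\sqrt\delta$. The last display shows that there are at least $(1-O(\sqrt\delta))N$ arcs. By the left inequality in (18), the in-degree of $u$ is $O(\mu_u/\lambda)$. So (16) gives
$$\#\{\text{arcs with head in }B\}=O(|B|+\delta N)\qquad\text{for every }B\subseteq P. \tag{19}$$

### 6. The matching

Put $\Theta=(A,J_A)$. A sum of cubes of probabilities is at most the largest probability. Hence, for an arc $v\to u$, one can guess $J_u$ from $(\Theta,J_v)$ with error probability at most $\sqrt\delta$.

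The keys are independent, and $H(J_A|A)\le\lambda N\ln|\mathcal O|=O(\delta N)$. Thus, for disjoint sets of ports $B_k$,
$$\sum_kI(K_{B_k};\Theta)=O(\delta N). \tag{20}$$
Suppose $K_B$ lies, with probability $p$, in a set that is determined by $\Theta$ and has uniform measure at most $p_0$. Pinsker's inequality then gives
$$p\le p_0+\sqrt{I(K_B;\Theta)/2}. \tag{21}$$

Call three distinct ports $v,u,w$ a *bad triple* if $v\to u$ and either $v\to w$ or $u\to w$. Their three residues can be guessed from $(\Theta,J_v)$ with probability at least $1-2\sqrt\delta$. As $J_v$ varies, the guesses cover a set of measure at most $|\mathcal O|/L^3=O(1/L)$. By (21), the keys of a bad triple share at least one nat of information with $\Theta$.

Let $B$ be the union of a maximal family of disjoint bad triples. By (20), $|B|=O(\delta N)$. Let $B'$ be the set of heads of arcs that leave $B$. For $u\in B'$, Fano's inequality gives $I(\bar K_u;\Theta,J_B)\ge\frac12\ln L$. These informations sum to at most $(|B|+tN)\ln|\mathcal O|$. So $|B'|=O(\delta N)$.

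Delete all arcs with head in $B\cup B'$. By (19), this removes $O(\delta N)$ arcs. No remaining arc touches $B$, so no bad triple remains.

All out-degrees are now at most 1. Hence only $O(\sqrt\delta N)$ ports have no outgoing arc, and by (19) these ports receive $O(\sqrt\delta N)$ arcs. Every other arc $v\to u$ is followed by an arc $u\to w$, and necessarily $w=v$. The mutual arcs therefore form a matching that covers all but $O(\sqrt\delta N)$ ports.

### 7. The labels

Let $\{u,v\}$ be a matched pair. Suppose that $J_v$ has label $x$, that $J_u$ has label $x'>x$, and that the guess of $J_u$ is correct. Then $(\Theta,J_v)$ determines
$$(K_v\bmod L_x,\ K_u\bmod L_{x'}).$$
There are only $L_x^2$ options with label $x$. So the two keys lie in a set determined by $\Theta$ whose measure is at most $L_x^2/(L_xL_{x'})\le1/\varrho$.

Take the union over $x<x'$, apply (21), and repeat with $u$ and $v$ exchanged. The labels of $J_u$ and $J_v$ differ with probability at most
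$$2\sqrt\delta+s^2/\varrho+\sqrt{2I(K_u,K_v;\Theta)} .$$
Summing over the pairs, and using (20) with the Cauchy–Schwarz inequality, proves the lemma. ∎

## Appendix B: Proof of Lemma 2

For $0\prec K\preceq B^{-1}$, put $\Gamma=K^{-1}-B$ and $O_K=\Gamma^{1/2}S+\mathcal N(0,I)$. Let $E(K)$ be the error covariance of the MMSE estimate of $S_i$ from $(M_2,O_K^n)$, averaged over $i$. Define
$$\delta(K)=\varphi(O_K)-\frac12\ln\frac{\det(B+\Gamma)}{\det(A+\Gamma)},\qquad J(K)=K^{-1}-K^{-1}E(K)K^{-1}.$$
We need three properties.

**(a) Derivative.** The matrix I-MMSE identity [17] states that the gradient of $I(S^n;O_K^n|M_2)/n$ with respect to $\Gamma$ is $E(K)/2$. It gives
$$d\delta=\tfrac12\mathrm{tr}[(E-K)\,d\Gamma]=\tfrac12\mathrm{tr}[J\,dK].$$
Since $M_2$ is a finite-valued function of $S^n$, we have $\delta(sK)\to0$ as $s\to0$. Hence
$$\delta(K)=\frac12\int_0^1\mathrm{tr}[J(sK)K]\,ds .$$

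**(b) Monotonicity.** If $K'\preceq K$, then $J(K')\succeq J(K)$. To see this, put $\Gamma_0=K'^{-1}-K^{-1}$. Observing $O_{K'}$ is equivalent to observing $O_K$ together with $O'=\Gamma_0^{1/2}S+\mathcal N(0,I)$, with independent noise. Let $\hat S_i$ be the MMSE estimate from $(M_2,O_K^n)$. The estimate $K'(K^{-1}\hat S_i+\Gamma_0^{1/2}O'_i)$ shows that
$$K'^{-1}E(K')K'^{-1}\preceq K^{-1}E(K)K^{-1}+\Gamma_0 ,$$
which is the claim.

**(c) Sign.** We have $\mathrm{tr}[J(K)\Lambda]\ge0$. Indeed, $E(K)\preceq(A+\Gamma)^{-1}$. Every $z$ in the range of $\Lambda$ satisfies $K^{-1}z=(A+\Gamma)z$, and so $z^{\mathsf T}J(K)z\ge0$.

First replace the exact observations of $Y$ in $K_1$ and of $X$ in $K_3$ by slightly noisy ones. The three matrices are then nonsingular, and $K_3\preceq K_2$ still holds. Set
$$\bar J=\frac12\int_0^1J\big((1-s)K_1+sK_2\big)\,ds .$$
The argument of $J$ dominates each of $(1-s)K_1$, $sK_2$ and $sK_3$. By (a) and (b),
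$$\delta(K_k)\ge\mathrm{tr}[\bar JK_k]\quad(k=1,2,3),\qquad \delta(K_1)-\delta(K_2)=\mathrm{tr}[\bar J(K_1-K_2)]. \tag{22}$$

Now let the added noise vanish. Then $\delta(K_k)\to\delta_k$, by data processing and lower semicontinuity of mutual information. The matrices $\bar J$ stay bounded, because $\bar J\succeq J(B^{-1})/2$ and $\mathrm{tr}[\bar JK_2]\le\delta_2$ with $K_2\succ0$ fixed. So (22) and (c) hold for a limit point $\bar J$.

By (22), the differences $\delta_k-\mathrm{tr}[\bar JK_k]$ are nonnegative, and they are equal for $k=1,2$. Since $\alpha\le1$,
$$\delta_1-\alpha\delta_2+(\alpha+\beta)\delta_3\ge\mathrm{tr}[\bar J\Lambda]\ge0 . \qquad ∎$$
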